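\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\begin{center}{\Large\bf An Exact Sum Rule from the GUT/Planck World}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The GUT-relation of the gaugino masses is violated by two-loop running and by
superheavy thresholds. It is shown that one combination of its two conditions
can be completed, with the trilinear and bilinear soft terms, to a sum rule
valid to all orders of perturbation theory. Suppose that the hidden sector
enters the GUT superpotential only through an overall factor, and that the
$\mu$-term is supersymmetric. Then the sum rule is independent of the unified
group, the breaking pattern, the heavy spectrum and the K\"ahler potential. It
measures one number of the hidden sector, which distinguishes supergravity
models. A renormalizable $SU(5)$ model shows that no other exact relation
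among the soft terms holds in this generality.
\end{abstract}

\section{\sc Statement}

Suppose that the minimal supersymmetric standard model (MSSM) is found, and
that its parameters are measured. Murayama \cite{M} argued that they would
test grand unification, and perhaps supergravity models as well. His
model-independent test is the GUT-relation
\begin{equation}
\frac{M_1}{\alpha_1}=\frac{M_2}{\alpha_2}=\frac{M_3}{\alpha_3},
\label{GUTrel}
\end{equation}
which holds for every breaking pattern \cite{KMY}, but only at the leading
order. I ask here what remains of it when all loops and all thresholds are
kept.

The answer involves a single combination of the running MSSM parameters,
\begin{align}
\Delta\equiv{}&2\pi\left(\frac53\frac{M_1}{\alpha_1}+\frac{M_2}{\alpha_2}
-\frac83\frac{M_3}{\alpha_3}\right)\nonumber\\
&+8M_3-2M_2+\tr A_d-\tr A_e-B .
\label{Delta}
\end{align}
Here $-{\cal L}_{soft}$ contains $\frac12M_i\lambda_i\lambda_i$ and a copy of
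the superpotential in which the Yukawa matrices $Y_f$ and $\mu$ are replaced
by $h_f$ and $B\mu$. I write $\tr A_f=\tr(Y_f^{-1}h_f)$.

I will say that the supersymmetry breaking is of {\it K\"ahler type}\/ if it
enters the GUT in only three places: the K\"ahler potential, the unified
gauge coupling, and a factor $(1-c\,\theta^2)$ multiplying the whole
superpotential. Minimal supergravity, the no-scale and dilaton models, anomaly
mediation and minimal gauge mediation are all of this type. I will say that
the $\mu$-term is {\it supersymmetric}\/ if it receives no contribution from
an $H_uH_d$ term in the low-energy K\"ahler potential. The main result is the
following.
\begin{quote}
In a GUT with breaking of K\"ahler type and a supersymmetric $\mu$-term,
\begin{equation}
\Delta=3c
\label{sumrule}
\end{equation}
to all orders, for any simple group, any chain of intermediate symmetries and
any heavy particle content. Conversely, every set of MSSM soft terms obeying
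Eq.~(\ref{sumrule}) arises from such a GUT.
\end{quote}
I will also give $\Delta$ to all orders for soft terms which are not of
K\"ahler type. It is then model dependent, but follows from tree-level mass
matrices.

The setting throughout is a weakly coupled theory in four dimensions. The
group $G$ is simple and contains $G_{SM}$ with the $SU(5)$ normalization. The
superpotential $W(\Phi)$ need not be renormalizable. It has a supersymmetric
vacuum $v$ which leaves the MSSM, with $R$-parity and invertible Yukawa
matrices. All other fields are called heavy, including those at intermediate
scales, and I neglect powers of the MSSM masses divided by theirs.

\section{\sc What the Gauge Couplings determine exactly}

At one loop, the gauge couplings measure two combinations of the heavy masses
in the minimal $SU(5)$ model \cite{HMY}. Shifman \cite{Shifman} gave all-order
formulae for that model, and Kaplunovsky and Louis \cite{KL} showed in general
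that the Wilsonian threshold corrections are holomorphic. I need their result
in a form which allows arbitrary mixing among the light, heavy and eaten
fields, so I derive it here.

Let $K$ be the K\"ahler potential of the GUT and $S$ its holomorphic gauge
coupling, with ${\rm Re}\,S=1/g^2$ at the tree level. I use two established
facts \cite{KL,SV,AGLR}.

(A) When the heavy fields are integrated out, the unnormalized light fields
have superpotential couplings $\hat Y_f$, $\hat\mu$ and Wilsonian gauge
couplings $f_i$. These are holomorphic in $S$ and in the couplings of $W$, and
do not depend on $K$. The superpotential is given by the tree graphs. The
combination $8\pi^2f_i+b_i\ln Q$ does not depend on the scale $Q$, where
$b_i=(33/5,1,-3)$.

(B) Let $Z_r(Q)$ be the kinetic matrix of the light fields in the
representation $r$ of $G_{SM}$, and $T_i(r)$ its Dynkin index. The running
$Y_f$ and $\mu$ follow by normalizing the fields, and the running gauge
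couplings obey
\begin{equation}
8\pi^2\,{\rm Re}f_i=\frac{2\pi}{\alpha_i}+C_i\ln g_i^2
+\sum_rT_i(r)\ln\det Z_r ,
\label{anomaly}
\end{equation}
with $C_i=(0,2,3)$. The same relation, with the Casimir $C_G$, connects $S$
and $g$. This equation fixes the so-called NSVZ scheme. The conversion to
$\overline{\rm DR}$ is given in section 6.

Let us compute $f_i$. Perturbation theory is blind to the vacuum angle, so
$f_i-S$ does not depend on ${\rm Im}\,S$. Being holomorphic, it does not
depend on $S$ at all. Since it does not depend on $K$ either, we may take
$K=\Phi^\dagger{\cal Z}\Phi$ and scale ${\cal Z}\to\kappa{\cal Z}$,
$S\to\kappa^3S$. For $\kappa\to\infty$ all gauge and Yukawa couplings vanish
as $\kappa^{-3/2}$, while the mass ratios stay finite. Hence the one-loop
matching gives $f_i$ exactly.

For each $r$, choose a basis of all the chiral fields of the GUT in that
representation, in the following order. First come the eaten directions
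$\sqrt2\,\tau_Av$, where $\tau_A$ are orthonormal broken generators. The light
fields come next, and any completion of the basis represents the heavy ones.
Let $P_r$ be the square matrix with these columns. Let $m_r$ be the block of
$W''(v)$ between the heavy vectors of $r$ and $\bar r$. Orthogonalizing the
three blocks in turn gives
\begin{equation}
|\det P_r|^2\det{\cal Z}_r=\det N_r\,\det Z_r\,\det Z_r^h ,
\label{Gram}
\end{equation}
where $N_r$, $Z_r$ and $Z_r^h$ are the tree-level kinetic matrices of the
eaten, light and heavy fields. The heavy vector and chiral masses satisfy
\begin{equation}
\prod M_V^2=\det(g^2N_r),\qquad
\prod M=\frac{|\det m_r|}{(\det Z^h_r\det Z^h_{\bar r})^{1/2}} .
\end{equation}
They enter the usual matching condition,
\begin{equation}
\frac{8\pi^2}{g_i^2}=\frac{8\pi^2}{g^2}+\sum_rT_i(r)
\left[\sum\ln\frac{M_V^2}{Q^2}-\sum\ln\frac MQ\right],
\end{equation}
in which $r$ and $\bar r$ are counted separately. Now substitute this in
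Eq.~(\ref{anomaly}). The broken generators have total index $C_G-C_i$, so the
logarithms of $g^2$ add up to $C_G\ln g^2$. The kinetic matrices combine by
Eq.~(\ref{Gram}), and $\det{\cal Z}_r$ completes $8\pi^2{\rm Re}\,S$. Up to an
imaginary constant, we obtain
\begin{equation}
8\pi^2f_i=8\pi^2S+\sum_rT_i(r)\ln\frac{(\det P_r)^2}{\det m_r}
+(b_G-b_i)\ln Q ,
\label{fi}
\end{equation}
where $b_G$ is the one-loop coefficient of the GUT.\footnote{When the rank is
reduced, ${\cal Z}$ selects the $D$-flat point among the vacua $e^Xv$, with
$X$ a complexified generator commuting with $G_{SM}$. Moving $v$ and the basis
by $e^X$ shifts Eq.~(\ref{fi}) by a multiple of the gauge anomaly, which is
zero.} No ordering of the heavy masses was assumed. Every breaking chain is
therefore included, along with any kinetic mixing of intermediate $U(1)$'s.

The $Z_r$ in Eq.~(\ref{anomaly}) are not measurable, and $S$ is unknown. Both
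can be removed with the weights
\begin{equation}
n_i=\left(\frac53,\,1,\,-\frac83\right),\qquad \sum_in_i=0 ,
\end{equation}
familiar from the ratio $E/N=8/3$ of GUT axions \cite{ANR}. The numbers
$n(r)=\sum_in_iT_i(r)$ are
\begin{equation}
n(q)=n(d)=-1,\quad n(u)=0,\quad n(l)=n(e)=n(H_u)=n(H_d)=1 .
\label{nr}
\end{equation}
The $Z_r$ thus appear in the product
$Z_{H_u}Z_{H_d}\det(Z_lZ_e)/\det(Z_qZ_d)$. This is just the factor by which
$|\hat\mu\det\hat Y_e/\det\hat Y_d|^2$ is divided when the fields are
normalized. Using $\sum_in_ib_i=20$, define
\begin{equation}
J=\sum_in_i\left(\frac{2\pi}{\alpha_i}+C_i\ln g_i^2\right)
-\ln\left|\frac{\mu\det Y_e}{\det Y_d}\right|^2+20\ln Q .
\label{J}
\end{equation}
Rystsov and Stepanyantz \cite{RS} found that $J$ does not run within the MSSM.
Equations (\ref{anomaly}) and (\ref{fi}) give its value in any GUT:
\begin{align}
J&={\rm Re}\,{\cal J}[W],\nonumber\\
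{\cal J}[W]&=\sum_rn(r)\ln\frac{(\det P_r)^2}{\det m_r}
-2\ln\frac{\hat\mu\det\hat Y_e}{\det\hat Y_d} .
\label{calJ}
\end{align}

Although ${\cal J}$ is model dependent, its response to a rescaling $W\to tW$
is not. The vacuum and the $P_r$ stay fixed, while $m_r$, $\hat\mu$ and
$\hat Y_f$ are multiplied by $t$. Let $T_\Phi$ be the index of all the chiral
fields, and $T_i=(33/5,7,6)$ that of the light ones. The heavy chiral fields
then have total index $T_\Phi-(C_G-C_i)-T_i$, so that
\begin{equation}
8\pi^2f_i\to8\pi^2f_i+(T_i-C_i+C_G-T_\Phi)\ln t .
\label{fscale}
\end{equation}
The term $C_G-T_\Phi$ cancels in the weighted sum, and
$\sum_in_i(T_i-C_i)=8$. The last term of Eq.~(\ref{calJ}) contributes
$-2\ln t$. Therefore
\begin{equation}
{\cal J}[tW]={\cal J}[W]+6\ln t .
\label{scale}
\end{equation}

\section{\sc What the Gaugino Masses must satisfy}

The violation of Eq.~(\ref{GUTrel}) has been computed from two-loop running
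\cite{YY,MV} and from one-loop thresholds \cite{HMG,Kribs,TW}. Two-loop
invariants of the soft terms were searched for in Ref.~\cite{BDKV}. The
closest earlier result is that of Hisano and Shifman \cite{HS}, whose method I
follow. They obtained an all-order GUT-relation in a toy model,
$SU(3)\to SU(2)\times U(1)$, which has no light matter. For chiral matter with
Yukawa couplings their formula contains the unknown $\theta^2$ components of
the $Z_r$, and they left this case open. Equation (\ref{calJ}) lets us treat
it, because the $Z_r$ have been eliminated.

Introduce the soft terms by giving $K$ and $S$ an arbitrary
$\theta$-dependence, and by replacing $W$ with $W-\theta^2U$. Here $U(\Phi)$
is any $G$-invariant holomorphic function which keeps the MSSM fields light.
The statements (A) and (B) hold for such superfield couplings, up to terms
with supercovariant derivatives acting on the couplings \cite{AGLR,HS}. I
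return to those terms below. If $\delta$ denotes the $\theta^2$ component, the
running soft terms are given by
\begin{equation}
\delta\ln g_i^2=M_i,\qquad\delta\ln|\det Y_f|^2=-\tr A_f,\qquad
\delta\ln|\mu|^2=-B .
\label{delta}
\end{equation}
Applied to Eq.~(\ref{J}), these rules give $\delta J=-\Delta$. On the other
hand ${\cal J}$ is chiral, so $\delta J=\frac12\delta{\cal J}$. We find
\begin{equation}
\Delta=\frac12\,\frac{d}{d\epsilon}{\cal J}[W+\epsilon U]
\Big|_{\epsilon=0} .
\label{master}
\end{equation}
This is the all-order formula for general soft terms. The unified gaugino
mass, the scalar masses and the gauge coupling do not appear on the right. For
breaking of K\"ahler type $U=cW$, and Eq.~(\ref{scale}) gives $\Delta=3c$.
This is the sum rule.\footnote{An operator such as
$\Sigma\,{\cal W}{\cal W}/M_{Pl}$ adds its tree-level value at $v$ to $f_i$.
Since $v$ does not change under $W\to tW$, the sum rule survives if the
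coefficient of the operator is independent of $\theta$. Otherwise the breaking
is not of K\"ahler type.}

Soft terms of the form $U=cW+(a\Phi)\cdot\partial W/\partial\Phi$, with a
matrix $a$ commuting with $G$, are also of K\"ahler type. The redefinition
$\Phi\to(1+a\theta^2)\Phi$ moves $a$ into $K$, and its anomaly only shifts
$S$. This covers minimal gauge mediation, where $a$ acts on the messengers. It
also covers the soft terms of minimal supergravity \cite{HLW}. In particular,
take universal $A_0$ and $B_0$ for a superpotential with cubic and quadratic
terms. Then $A_0=3a+c$ and $B_0=2a+c$, so
\begin{equation}
\Delta=9B_0-6A_0 .
\label{universal}
\end{equation}
It does not matter at which scale above $M_U$, the GUT-scale, the universality
is imposed. Large Higgs representations do not enhance the result either.

It remains to discuss the terms with supercovariant derivatives. Each $D^2$ or
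$\bar D^2$ on a coupling brings a power of the soft masses. By dimensional
analysis it comes divided by a heavy mass, unless the operator has a
dimensionful coefficient. The MSSM has two such operators. One is the
hypercharge $D$-term, which affects only the scalar masses. The other is
$H_uH_d$. A term $zH_uH_d$ in the low-energy K\"ahler potential adds
$\mu_z=-\frac14\bar D^2z$ to $\hat\mu$ \cite{GM}, and Eq.~(\ref{sumrule})
becomes
\begin{equation}
\Delta=3c+\delta\ln\left(1+\frac{\mu_z}{\hat\mu}\right).
\label{withz}
\end{equation}
The same term is added to Eq.~(\ref{master}). This is why I assumed a
supersymmetric $\mu$-term. The assumption is a real restriction, since the
exchange of heavy fields can generate $z$ \cite{HLW,GR}.

Let me illustrate the result with two models. The first is the minimal $SU(5)$
model, where it can be compared with Feynman graphs. With
$\langle\Sigma\rangle=V\,{\rm diag}(2,2,2,-3,-3)$, the total weights $n(r)$
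are $6$ for the broken generators, $-6$ for the octet and triplet in $\Sigma$,
and $-2$ for the colored Higgses. Since $\hat Y_e=\hat Y_d^T$,
\begin{equation}
{\cal J}=6\ln(50V^2\hat M_\Sigma)+2\ln(\hat M_{H_C}/\hat\mu).
\end{equation}
Let $A_\Sigma$ and $B_\Sigma$ be the soft terms of $\tr\Sigma^3$ and
$\tr\Sigma^2$. Then $\delta\ln V=A_\Sigma-B_\Sigma$ and
$\delta\ln\hat M_\Sigma=-B_\Sigma$. With the usual tuning of the soft terms,
$\hat\mu$ and $\hat M_{H_C}$ have the same $B$-parameter $B_5$. Equation
(\ref{master}) predicts $\Delta=9B_\Sigma-6A_\Sigma$. The one-loop thresholds
of Ref.~\cite{HMG}, as corrected in Eqs.~(16)--(18) of Ref.~\cite{TW}, give
\begin{equation}
2\pi\sum_in_i\frac{M_i}{\alpha_i}=-6M_{1/2}-6A_\Sigma+9B_\Sigma+B_5
\end{equation}
at $M_U$, where $M_{1/2}$ is the unified gaugino mass. The second line of
Eq.~(\ref{Delta}) adds $6M_{1/2}-B_5$, and the two results agree. In this
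model $\Sigma$ exchange does generate $z$. The measured $B$ therefore differs
from $B_5$ as in Eq.~(\ref{withz}), unless $|\mu|$ is well above the soft
masses.

The second model shows that $z$ can be negligible for a symmetry reason. Take
the missing partner model with a Peccei--Quinn symmetry \cite{HMTY}, which
leaves two pairs of doublets below $M_U$. Let the symmetry be broken only by
the superpotential masses $\hat\mu$ of the Higgs pair and $m'$ of the second
pair, with $m'$ at an intermediate scale. The second pair has no Yukawa
couplings. The renormalizable theory below $M_U$ thus has a separate $U(1)$
symmetry under which $H_uH_d$ is charged, broken only by $\hat\mu$. Any $z$
which survives at $\hat\mu=0$ needs both $m'$ and an operator suppressed by
$M_U$. Hence $z=O(m'/M_U)$, or $10^{-5}$ for $m'=10^{11}$~GeV. The sum rule
holds to this accuracy, in spite of the ${\bf 75}$, the ${\bf 50}$'s and the
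incomplete multiplets at $m'$.

As a further check, $\Delta$ must be independent of $Q$. The equations of
Ref.~\cite{MV} give the following coefficients for $16\pi^2d/d\ln Q$ of its
terms. The first row is a two-loop effect, and the others are one-loop
effects.
\begin{center}\small
\begin{tabular}{c|cccccc}
 &$g_1^2M_1$&$g_2^2M_2$&$g_3^2M_3$&$\tr Y_u^\dagger h_u$&
$\tr Y_d^\dagger h_d$&$\tr Y_e^\dagger h_e$\\ \hline
$2\pi\sum n_iM_i/\alpha_i$&$46/5$&$10$&$16$&$4$&$0$&$8$\\
$8M_3-2M_2$&$0$&$-4$&$-48$&$0$&$0$&$0$\\
$\tr A_d$&$14/5$&$18$&$32$&$2$&$24$&$6$\\
$-\tr A_e$&$-54/5$&$-18$&$0$&$0$&$-18$&$-12$\\
$-B$&$-6/5$&$-6$&$0$&$-6$&$-6$&$-2$
\end{tabular}
\end{center}
Every column adds up to zero.

\section{\sc What the Sfermion Masses cannot add}

Equation (\ref{GUTrel}) contains two conditions, and unification suggests
further relations among the sfermion masses \cite{M,KMY}. One may hope that
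some of these have exact and model-independent versions too. I will show that
they do not, by proving the converse stated in section 1. That mixing with
heavy matter can split the sfermions of one multiplet was pointed out by
Dimopoulos and Pomarol \cite{DP}. I use their mechanism to reach every point
allowed by the sum rule.

First we need the three gaugino masses separately. Let $a_r$ be the $\theta^2$
component of $Z_r$, in the basis where its lowest component is unity. The
$\theta^2$ component of Eq.~(\ref{anomaly}), with Eq.~(\ref{fscale}), is
\begin{equation}
\left(\frac{2\pi}{\alpha_i}-C_i\right)M_i
=s+\frac c2(T_i-C_i)+\sum_rT_i(r)\tr a_r .
\label{Mi}
\end{equation}
Here $s$ is common to the three groups, and can be adjusted freely through
$\delta S$. At one loop this is the formula of Ref.~\cite{BMP}. The other soft
terms of dimension one are
\begin{equation}
h_u=(c+a_{H_u})Y_u+a_q^TY_u+Y_ua_u,\qquad B=c+a_{H_u}+a_{H_d},
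\label{hB}
\end{equation}
and similarly for $h_d$ and $h_e$.

Now take any soft terms with $\Delta=3c$. Set $a_{H_d}=a_l=0$ and
$a_q=x{\bf 1}$, with $x$ a complex number. Since the Yukawa matrices are
invertible, Eq.~(\ref{hB}) fixes $a_{H_u}$, $a_u$, $a_d$ and $a_e$. Equation
(\ref{Mi}) then takes the form
\begin{equation}
E_i=s\,(1,1,1)+3x\left(-\frac9{10},\,\frac32,\,0\right),
\label{plane}
\end{equation}
where $E_i$ is known, and Eq.~(\ref{nr}) gives $\sum_in_iE_i=\Delta-3c=0$. The
two vectors on the right are independent, and both are orthogonal to $n_i$.
Hence Eq.~(\ref{plane}) has a unique solution for $s$ and $x$. Finally, the
$\theta^2\bar\theta^2$ components of the $Z_r$ can be chosen to give any
scalar masses.

What is left is to find a GUT which produces arbitrary superfields $Z_r$. Take
$SU(5)$ with the minimal Higgs fields $\Sigma$, $H$, $\bar H$. For each
generation, introduce three ${\bf 10}$'s $\psi_{0,1,2}$, two ${\bf 10}^*$'s
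$\bar\psi_{1,2}$, two ${\bf 5}^*$'s $\chi_{0,1}$ and one ${\bf 5}$
$\bar\chi_1$, with
\begin{equation}
W\supset\bar\psi_1(M\psi_1-\lambda\Sigma\psi_0)
+\bar\psi_2(M\psi_2-\lambda\Sigma\psi_1)
+\bar\chi_1(M\chi_1-\lambda\Sigma\chi_0).
\end{equation}
On a component of hypercharge $y$, $\lambda\langle\Sigma\rangle$ acts as
$\xi yM$, with $\xi\neq0$. The massless field points along
$(1,\xi y,\xi^2y^2)$ among the $\psi$'s, or along $(1,\xi y)$ among the
$\chi$'s. The hypercharges of $q$, $u$ and $e$ are distinct, so their three
directions have a non-zero Vandermonde determinant. They form a basis of the
space of ${\bf 10}$'s. In the same way, the directions of $d$ and $l$ form a
basis of the space of ${\bf 5}^*$'s.

In these bases choose the $SU(5)$-invariant kinetic matrices
\begin{equation}
{\cal Z}_{\bf 10}={\rm diag}(Z_q,Z_u,Z_e),\qquad
{\cal Z}_{{\bf 5}^*}={\rm diag}(Z_d,Z_l).
\end{equation}
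At the tree level each light field inherits its own $3\times3$ block, with
whatever $\theta$-dependence we put there. Likewise $\hat Y_u$, $\hat Y_d$ and
$\hat Y_e$ are independent blocks of the $SU(5)$ Yukawa matrices. The gauge
couplings are fitted by $S$, $M_{H_C}$ and $M_V^2M_\Sigma$ as usual. The
factors $Z_{H_u}$ and $Z_{H_d}$ are free, and a term $z_0\bar HH$ in $K$
cancels the induced $z$.

The tree-level matching thus reaches all values of the $\theta$-dependent
components. Loop corrections to the matching can then be compensated order by
order, by shifting the same inputs. The running down to $Q$ is invertible.
This completes the proof of the converse.

One can see from Eq.~(\ref{Mi}) what happens to the other half of the
GUT-relation:
\begin{equation}
2\pi\left(5\frac{M_1}{\alpha_1}-3\frac{M_2}{\alpha_2}
-2\frac{M_3}{\alpha_3}\right)+6M_2+6M_3=6c-3\tr(2a_q-a_u-a_e).
\end{equation}
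For $a_r$ of the order of the gaugino masses the last term is a small
correction, so this half remains a good approximation. However, the term
changes when $a_r$ is shifted in proportion to the baryon number, while the
$A$-terms and $B$ do not. An exact relation therefore needs further
assumptions on the heavy fields, as do the sfermion relations.

The same model shows that the assumption on $\mu$ cannot be dropped in the
MSSM. With $z_0$ free, $B$ is free, and no relation survives. The situation is
better if a light singlet $N$ is present, with couplings
$\lambda_NNH_uH_d+\frac13\kappa_NN^3$. Its trilinear terms obey
$A_\lambda-\frac13A_\kappa=a_{H_u}+a_{H_d}+\frac23c$, whatever $z$ is.
Equation (\ref{Mi}) then gives $\Delta=\frac{10}3c$, with $B$ in
Eq.~(\ref{Delta}) replaced by $A_\lambda-\frac13A_\kappa$.

\section{\sc Supergravity}

The number $c$ has a simple meaning. Consider supergravity with hidden fields
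$X^m$, any K\"ahler potential, any $S(X)$, and the superpotential
$W_0(X)+w(X)W(\Phi)$. I absorb the constant $W(v)$ in $W_0$, use Planck units,
and treat the hidden and gravitational fields as a background. The visible
superpotential is multiplied by $\varphi^3w(X)$, where $\varphi$ is the chiral
compensator. All other dependence on the background is in $K$ and $S$. The
breaking is therefore of K\"ahler type. Taking $m_{3/2}=e^{K/2}W_0$ real, one
has $\delta\ln\varphi=m_{3/2}+\frac13K_mF^m$, and
\begin{equation}
c=-3m_{3/2}-F^m(K_m+\partial_m\ln w).
\label{csugra}
\end{equation}
The vanishing of the vacuum energy reads
$F^m(K_m+\partial_m\ln W_0)=-3m_{3/2}$. The sum rule becomes
\begin{equation}
\Delta=3F^m\partial_m\ln\frac{W_0}{w}.
\end{equation}
Thus $\Delta$ measures how the superpotential depends on the fields which
break supersymmetry. For constant $w$, Eq.~(\ref{csugra}) gives the following
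values.
\begin{center}
\begin{tabular}{l|c|c}
hidden sector&$K_mF^m$&$\Delta$\\ \hline
no-scale \cite{noscale}&$-3m_{3/2}$&$0$\\
Polonyi&$-(3-\sqrt3)\,m_{3/2}$&$-3\sqrt3\,m_{3/2}$\\
$|K_m|\ll1$&$0$&$-9m_{3/2}$\\
dilaton \cite{dilaton}&$M_{1/2}$&$-9m_{3/2}-3M_{1/2}$
\end{tabular}
\end{center}
In the last row $M_{1/2}=-F^S/(S+S^*)$ is the tree-level gaugino mass, of
modulus $\sqrt3\,m_{3/2}$. The third row includes anomaly mediation
\cite{AMSB}, where it is easily checked. At the lowest order
$M_i=-b_ig_i^2m_{3/2}/16\pi^2$ and $B=-m_{3/2}$, which give
$\Delta=(-10+1)\,m_{3/2}$.

The usual signatures of these models are boundary conditions on the scalar
masses at the Planck scale. They are modified by the running through the GUT,
whose particle content we do not know. The entries of the table are not. For
the no-scale model, and for minimal gauge mediation with a light gravitino,
the prediction $\Delta=0$ has no free parameter. For the Polonyi model and for
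$|K_m|\ll1$, the MSSM parameters determine the gravitino mass.

\section{\sc Prospects for a Measurement}

Data will presumably be quoted in the $\overline{\rm DR}$ scheme, which
differs from the NSVZ scheme by a redefinition of the MSSM couplings
\cite{JJN}. The conversion needs no knowledge of the GUT. Apart from a
constant, its first effect is to add to $J$ a linear combination of the
$g_i^2$ and the $\tr Y_f^\dagger Y_f$. The one-loop derivatives of these six
quantities are linearly independent, so the combination is fixed by requiring
that the sum does not run.

With $\overline{\rm DR}$ couplings inserted in Eq.~(\ref{J}), the derivative
$dJ/d\ln Q$ is twice Eq.~(29) minus $8/3$ times Eq.~(30) of Ref.~\cite{RS}.
This three-loop expression can be written as
\begin{equation}
\frac{dJ}{d\ln Q}=\frac{\frac{759}{25}g_1^4+5g_2^4-24g_3^4}{(16\pi^2)^2}
-\frac1{16\pi^2}\frac{d}{d\ln Q}\tr(Y_u^\dagger Y_u+2Y_e^\dagger Y_e).
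\end{equation}
It is cancelled by adding to $J$ the term
\begin{equation}
\frac1{32\pi^2}\left(2\tr Y_u^\dagger Y_u+4\tr Y_e^\dagger Y_e
-\frac{23}5g_1^2-5g_2^2-8g_3^2\right).
\end{equation}
The rules (\ref{delta}), with $\delta\tr Y_f^\dagger Y_f=-\tr Y_f^\dagger h_f$,
hold in this scheme too \cite{AGLR,JJ}. The sum rule for $\overline{\rm DR}$
parameters is therefore
\begin{align}
3c=\Delta+\frac1{32\pi^2}\Big(&\frac{23}5g_1^2M_1+5g_2^2M_2+8g_3^2M_3
\nonumber\\
&+2\tr Y_u^\dagger h_u+4\tr Y_e^\dagger h_e\Big)+\cdots .
\end{align}
This form accounts for three-loop running and two-loop heavy thresholds in any
of the GUTs considered. The omitted terms carry one more loop factor, and
again contain only MSSM parameters.

The experimental demands are severe. For $\alpha_{GUT}^{-1}\simeq25$, the
gluino term in the first line of Eq.~(\ref{Delta}) is about $420\,M_{1/2}$ in
size. A one percent error on $M_3/\alpha_3$ is then an error of $4M_{1/2}$ on
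$\Delta$. Separating the rows of the table in section 5 requires a few parts
per thousand if $m_{3/2}\sim M_{1/2}$, and less precision if the gravitino is
heavier. The $\overline{\rm DR}$ term is below $0.1\,M_{1/2}$ for $A$-terms of
ordinary size.

The hardest input is $\tr A_d-\tr A_e$, in which the three generations count
equally. An error of $M_{1/2}$ on it is equivalent to a quarter of a percent
on $M_3/\alpha_3$, so a rough value would suffice. I do not know how to
measure the $A$-terms of the light generations even that well, and in practice
one would infer them from an assumption on flavor. Section 4 shows that no
other exact combination of the soft terms avoids them.

\end{document}
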